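\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ee{\mathrm{e}}
\def\Bin{\mathrm{Bin}}

\begin{document}
\title{The speed of Bayesian learning on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents on a network receive private signals about a binary state, and in every period take the myopically optimal action after observing their neighbors. Kanoria and Tamuz conjectured that on regular trees of degree $d\geq 5$ it takes only $O(\log\log(1/\varepsilon))$ periods for the probability of mistake to fall below $\varepsilon$. We prove this for every signal distribution and all sufficiently large degrees: in each period the logarithm of the probability of mistake is multiplied by $d/2+O(1)$. The reason is that, after every history, a Bayesian agent gives almost the same weight to the latest action of each of her neighbors. For large even degrees we also prove the stronger conjecture that Bayesian agents are never more likely to err than agents who follow majority dynamics.
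\end{abstract}

\maketitle

\section{Introduction}

When we consult the same friends day after day, what we hear is partly news and partly an echo of what we told them. Gale and Kariv~\cite{GK} introduced the standard model of rational agents in this situation. Each agent receives a private signal about an unknown state. In every period she takes the action that is best given all she knows, and then observes the actions of her neighbors in a social network.

On large undirected networks such agents are known to learn the state eventually, under mild conditions~\cite{MST}. How long does this take? The question is hard even on a tree, since the meaning of a neighbor's action depends on everything that the two agents have shown each other in the past.

In 2011, Kanoria and Tamuz~\cite{KT} conjectured that on regular trees of degree at least five, and for signals that are not too noisy, the probability of mistake vanishes doubly exponentially in time. They proved this for {\em majority dynamics}, in which each agent copies the majority of her neighbors, and they conjectured further that Bayesian agents do at least as well as agents who use that rule. This does not follow from optimality. A Bayesian agent makes the best use of what her neighbors reveal, but Bayesian neighbors might reveal less than naive ones. To our knowledge no rate of convergence has been proved for the Bayesian agents.

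Our first main result proves doubly exponential convergence for all but finitely many degrees. For any signal distribution and any large enough degree $d$, the logarithm of the probability of mistake is multiplied in every period by $d/2+O(1)$. For binary signals, a single threshold on the degree serves all noise levels bounded away from $1/2$.

Our second main result describes the agents' behavior. After every history, however unlikely, the evidence that an agent draws from her neighbors is proportional to the sum of their latest actions, up to an error of a bounded number of votes. The bound depends neither on the degree nor on time. Thus Bayesian updating on the tree is close to majority dynamics.

We then compare the two processes directly. For large even $d$ we prove that in every period the Bayesian probability of mistake is at most that of majority dynamics. For large odd $d$ we prove this up to a delay of $\lceil t/d^2\rceil$ periods at time $t$. We do not remove this delay, and our arguments do not reach small degrees such as $d=5$.

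Our approach resembles the analysis of sequential learning by Hann-Caruthers, Martynov and Tamuz~\cite{HMT}. They express the evidence conveyed by an action through a tail probability of the agent's private log-likelihood ratio. This turns the random evolution of beliefs into a deterministic recurrence, valid once the agents herd. A similar tail probability appears on each edge of the tree, with the evidence that an agent gathers from her other neighbors in the role of her private signal. The new difficulty is that the tail of this signal is determined by rare histories, so that it is not enough to follow the herd. We show that {\em all} histories obey approximately the same recurrence.

\subsection{Related literature}

Mossel, Sly and Tamuz~\cite{MST} prove asymptotic learning on infinite undirected networks when private beliefs are non-atomic, without a rate. Kanoria and Tamuz~\cite{KT} prove doubly exponential convergence on {\em directed} trees, where there is no echo, and give numerical evidence for undirected trees. They also show that the agents' calculations are feasible on trees; on general networks these are computationally hard~\cite{HJMR}. We use their product formula for beliefs (Lemma~\ref{lem:product}), which rests on the dynamic cavity method of Kanoria and Montanari~\cite{KM1}. The latter authors also bound the accuracy of one-bit messages on directed trees~\cite{KM2}. Their proof tracks the product of the two error exponents, and our use of the harmonic mean in Appendix~\ref{app:growth} is similar in spirit.

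Another literature studies finite networks in which agents receive a new signal in every period. Harel, Mossel, Strack and Tamuz~\cite{HMST}, Huang, Strack and Tamuz~\cite{HST} and Brandl~\cite{Brandl} show that mistakes vanish at most exponentially fast, at a rate that is bounded independently of the number of agents. Liu~\cite{Liu} finds the exact rate for binary signals on the complete network; see also Rospuskova~\cite{Rosp}. These results fix the network and let time tend to infinity. Huang, Strack and Tamuz ask what happens in early periods when the network is large and degrees are bounded. Our results cover repeated signals too, and show that no such bound holds in early periods.

\section{Model}

The state $\theta\in\{-1,+1\}$ is uniformly distributed. We write $\PP_+,\PP_-$ and $\EE_+,\EE_-$ for probabilities and expectations conditioned on it. The agents are the vertices of the infinite $d$-regular tree, and $j\sim i$ means that $j$ is a neighbor of $i$.

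Conditioned on $\theta$, private signals are independent with distribution $F_\theta$, where $F_+$ and $F_-$ are distinct and mutually absolutely continuous. With {\em one-shot} signals, as in~\cite{GK,KT}, each agent receives a single signal in period $0$. With {\em repeated} signals she receives a new one in each period. Our results hold in both cases unless we say otherwise. We denote by $L^i_t$ the log-likelihood ratio of all the signals that agent $i$ has received by period $t$. Signals are {\em bounded} if $L^i_0$ is bounded. They are {\em binary with noise} $\delta\in(0,1/2)$ if they equal $\theta$ with probability $1-\delta$, and $-\theta$ otherwise.

In each period $t=0,1,2,\ldots$ agent $i$ takes the action $a^i_t\in\{-1,+1\}$ that is most likely to equal $\theta$, given her signals and her neighbors' earlier actions. Ties are broken by a rule that is common to all agents, and that depends only on the agent's own signals, past actions and private coin tosses. Write her posterior log-likelihood ratio as $\ell^i_t+L^i_t$. We call $\ell^i_t$ her {\em social log-likelihood ratio}. Then
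\[
a^i_t=\operatorname{sign}(\ell^i_t+L^i_t)
\]
whenever the sum is not zero. The probability of mistake
\[
p_t=\PP(a^i_t\neq\theta)
\]
is the same for all agents.

Throughout, a {\em constant} is a positive number that depends only on $F_+$ and $F_-$. In particular it does not depend on $d$, on $t$ or on the history. For binary signals and any fixed $\delta_0<1/2$, all our constants can be chosen uniformly over $\delta\in(0,\delta_0]$. The notation $O(\cdot)$ hides a constant, and ``$d$ is large'' means that $d$ exceeds a constant.

\section{The probability of mistake}

\subsection{Doubly exponential learning}

Our first result determines the period-by-period decay of $p_t$.

\begin{theorem}\label{thm:speed}
There are constants $d_0$ and $C$ such that for all $d\geq d_0$ and $t\geq1$,
\[
\frac d2-C\;\leq\;\frac{\log p_{t+1}}{\log p_t}\;\leq\;\frac d2+C.
\]
\end{theorem}

Since $p_1\leq 1/2$, it follows that for large $d$ we have $p_t\leq\varepsilon$ after $O(\log\log(1/\varepsilon))$ periods, as conjectured in~\cite{KT}.

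The motivation for the conjecture was computational. Kanoria and Tamuz show that, for one-shot signals with finitely many values, an agent on the tree can calculate her actions up to period $t$ with effort $2^{O(td)}$. Together with Theorem~\ref{thm:speed} this shows that, for fixed large $d$, effort polylogarithmic in $1/\varepsilon$ suffices for a Bayesian agent to be right with probability $1-\varepsilon$.

\subsection{The evolution of beliefs}

A neighbor's action in period $t$ is wrong with probability $p_t$. An agent who ignored all correlations and all earlier periods would therefore give it a weight of about $\log(1/p_t)$. This turns out to be nearly correct.

\begin{theorem}\label{thm:vote}
There are constants $d_0$ and $C$ such that for all $d\geq d_0$ and $t\geq1$, with probability $1$,
\[
\bigg|\frac{\ell^i_{t+1}}{\log(1/p_t)}-\sum_{j\sim i}a^j_t\bigg|\leq C.
\]
If signals are bounded, then $a^i_{t+1}$ agrees with the majority of the actions $(a^j_t)_{j\sim i}$ whenever $|\sum_{j\sim i}a^j_t|>C+1$.
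\end{theorem}

We outline the proof of the two theorems. On a tree, $\ell^i_{t+1}$ is a sum of $d$ terms, one for each neighbor, which we call {\em messages}. Suppose that in period $t$ every message has size about $S_t$, and has the wrong sign with probability about $\ee^{-S_t}$. An agent then errs in the next period only if about half of her messages are wrong. This tail probability sets the size of the message that she sends, which suggests the recurrence
\[
S_{t+1}\approx\frac d2\,S_t.
\]

However, a message depends on the entire history of its edge. A direct induction lets the ratio between the largest and the smallest message grow by a factor of $1+O(1/d)$ in each period. Eventually one neighbor with an unusual history could outweigh all the others, and a single mistake could spread through the tree.

We rule this out by finding a contraction. An agent can be steered through any prescribed sequence of actions by a fixed fraction of her neighbors, smaller than one. The remaining neighbors can then follow whichever history makes a mistake most likely. Hence the unlikelihood of any history is at most a weighted average of the best and the worst cases of the previous period. This averaging keeps the ratio at $1+O(1/d)$ forever.

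\subsection{Comparison with majority dynamics}

The lower bound in Theorem~\ref{thm:speed} can be sharpened.

\begin{theorem}\label{thm:growth}
There are constants $d_0$ and $C$ such that for all $d\geq d_0$ and $t\geq1$,
\[
\log\frac1{p_t}\geq\Big(1-\frac Cd\Big)\Big(\frac{d-1}2-\frac Cd\Big)^{t-1}\log\frac1{p_1}.
\]
\end{theorem}

Now let signals be binary and one-shot. Under majority dynamics each agent plays her signal in period $0$. In each later period she plays the majority of her neighbors' previous actions, breaking ties by a fair coin. Let $\hat p_t$ be the resulting probability of mistake.

\begin{theorem}\label{thm:majority}
For every $\delta_0<1/2$ there is a $d_0$ such that the following hold for binary one-shot signals with noise $\delta\leq\delta_0$, all $d\geq d_0$ and all $t\geq0$.
\begin{enumerate}
\item If $d$ is even then $p_t\leq\hat p_t$.
\item If $d$ is odd then $p_{t+\lceil t/d^2\rceil}\leq\hat p_t$.
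\end{enumerate}
\end{theorem}

Parity matters for the following reason. Under majority dynamics, an agent with one mistaken neighbor can be led astray by $\lceil d/2\rceil-1$ more, and so $\log(1/\hat p_t)$ grows in the long run by at most this factor per period. For even $d$ the factor is strictly below the one in Theorem~\ref{thm:growth}. For odd $d$ the two differ by only $O(1/d)$.

\subsection{Finite networks}

The model makes sense on any graph, and in early periods a graph without short cycles behaves like a tree.

\begin{corollary}\label{cor:finite}
For every large $d$ there are connected $d$-regular graphs, with an arbitrarily large number $N$ of agents, on which each agent's probability of mistake is at most $\exp(-N^{1/3})$ in every period $t\geq\log N/\log(d-1)$.
\end{corollary}

For repeated bounded signals, Huang, Strack and Tamuz~\cite{HST} show that $\liminf_t\frac1t\log(1/p_t)$ is at most a constant on every finite connected network. They find numerically that on the line the same bound holds already in early periods. Corollary~\ref{cor:finite} shows that this does not extend to all networks of bounded degree: $\frac1t\log(1/p_t)$ can reach a power of $N$ within a logarithmic number of periods.

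\section{Conclusion}

We have shown that Bayesian agents on a regular tree of large degree learn doubly exponentially fast, and that they do so by following what is almost a majority rule. Although each agent accounts exactly for the echo of her past actions, the correction is never worth more than a bounded number of votes.

Two parts of the conjectures of Kanoria and Tamuz remain open. The first concerns the degrees $5\leq d<d_0$, for which our contraction is too weak to absorb the error terms. The second is the inequality $p_t\leq\hat p_t$ for odd $d$, where our bounds on the two rates of growth do not separate.

\begin{thebibliography}{99}

\bibitem{Brandl} F.~Brandl. The social learning barrier. arXiv:2504.12136, 2025.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. {\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

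\bibitem{GK} D.~Gale and S.~Kariv. Bayesian learning in social networks. {\em Games Econom. Behav.}, 45:329--346, 2003.

\bibitem{HMT} W.~Hann-Caruthers, V.~V. Martynov and O.~Tamuz. The speed of sequential asymptotic learning. {\em J. Econom. Theory}, 173:383--409, 2018.

\bibitem{HMST} M.~Harel, E.~Mossel, P.~Strack and O.~Tamuz. Rational groupthink. {\em Quart. J. Econom.}, 136:621--668, 2021.

\bibitem{HJMR} J.~H\k{a}z{\l}a, A.~Jadbabaie, E.~Mossel and M.~A. Rahimian. Bayesian decision making in groups is hard. {\em Oper. Res.}, 69:632--654, 2021.

\bibitem{HST} W.~Huang, P.~Strack and O.~Tamuz. Learning in repeated interactions on networks. {\em Econometrica}, 92:1--27, 2024.

\bibitem{KM1} Y.~Kanoria and A.~Montanari. Majority dynamics on trees and the dynamic cavity method. {\em Ann. Appl. Probab.}, 21:1694--1748, 2011.

\bibitem{KM2} Y.~Kanoria and A.~Montanari. Subexponential convergence for information aggregation on regular trees. arXiv:1104.2939, 2011.

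\bibitem{KT} Y.~Kanoria and O.~Tamuz. Efficient Bayesian social learning on trees. arXiv:1102.1398, 2011. Published as: Tractable Bayesian social learning on trees. {\em IEEE J. Sel. Areas Commun.}, 31:756--765, 2013.

\bibitem{Liu} S.~L. Liu. Faster than autarky. arXiv:2612.00118, 2026.

\bibitem{MST} E.~Mossel, A.~Sly and O.~Tamuz. Asymptotic learning on Bayesian social networks. {\em Probab. Theory Related Fields}, 158:127--157, 2014.

\bibitem{Rosp} O.~Rospuskova. Learning faster by watching others. arXiv:2612.04712, 2026.

\end{thebibliography}

\newpage
\appendix

\section{Beliefs on a tree}

Put $n=d-1$. Let $A_t=\{-1,+1\}^{t+1}$ be the set of {\em trajectories} $y=(y_0,\ldots,y_t)$, and let $A_{-1}$ consist of the empty trajectory. For $y\in A_{t+1}$ we write
\[
\bar y=(y_0,\ldots,y_{t-1})\in A_{t-1}.
\]
An agent's {\em private information} consists of her signals and coin tosses. Together with her neighbors' trajectories up to period $t$, it determines her trajectory up to period $t+1$. For definiteness, let agents play $+1$ after histories of probability zero. We will see that for large $d$ there are none.

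Let $i\sim j$. The {\em branch} of $j$ is her component when the edge $ij$ is removed. Replace $i$ by a script that plays $x\in A_{t-1}$ regardless of what happens, and keep the decision rules of all other agents. For $y\in A_t$, let $Q_\theta(y|x)$ be the probability, in state $\theta$, that $j$ then plays $y$. By symmetry it does not depend on the edge. Since only finitely many signals are involved, $Q_+(y|x)$ and $Q_-(y|x)$ vanish together. When they are positive, define the {\em message}
\[
m(y|x)=\log\frac{Q_+(y|x)}{Q_-(y|x)}.
\]
For $t=0$ we omit the empty script from the notation.

The following lemma is essentially from~\cite{KT}. We include the short proof.

\begin{lem}\label{lem:product}
Let $t\geq0$.
\begin{enumerate}
\item If agent $j$ has played $u\in A_{t-1}$ and her neighbors have played $z^1,\ldots,z^d\in A_t$, then $\ell^j_{t+1}=\sum_{k=1}^d m(z^k|u)$.
\item For $x\in A_t$ and $y\in A_{t+1}$,
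\begin{equation}\label{eq:cavity}
Q_\theta(y|x)=\sum_{z\in (A_t)^n}\PP_\theta\big(\Gamma(y;x,z)\big)\prod_{k=1}^nQ_\theta(z^k|\bar y),
\end{equation}
where $\Gamma(y;x,z)$ is the event that an agent's private information would make her respond with $y$ to the trajectories $x,z^1,\ldots,z^n$.
\item In state $\theta$, two adjacent agents play $x\in A_t$ and $y\in A_{t+1}$, respectively, with probability $Q_\theta(y|x)\,Q_\theta(x|\bar y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the private information of $j$ and trajectories $z^1,\ldots,z^d\in A_t$, and let $y\in A_{t+1}$ be her response to them. Her neighbors play $z^1,\ldots,z^d$ if and only if they would do so, with the same private information in their branches, when $j$ is replaced by the script $\bar y$. Indeed, by induction on time, the two processes coincide up to and including the first period in which some neighbor departs from her prescribed trajectory.

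In the scripted process the branches are independent conditioned on $\theta$. So, given $\theta$ and the private information of $j$, the probability of $z^1,\ldots,z^d$ is $\prod_kQ_\theta(z^k|\bar y)$. Bayes' rule gives (1). The same argument with one neighbor already scripted gives (2), and applied to the two sides of an edge it gives (3).
\end{proof}

The next lemma bounds the tail probabilities in~\eqref{eq:cavity}. It is Chernoff's bound, combined with the fact that $\ee^{m}$ is the density of $Q_+$ with respect to $Q_-$. For $u\in A_{t-1}$ and $\lambda\in[0,1]$ let
\[
Z_\lambda(u)=\sum_{z\in A_t}Q_+(z|u)^\lambda\, Q_-(z|u)^{1-\lambda}.
\]

\begin{lem}\label{lem:tail}
Suppose that $Q_\theta(z|u)>0$ for all $z\in A_t$ and $u\in A_{t-1}$. Then for all $x\in A_t$, $u\in A_{t-1}$ and $\lambda\in[0,1]$,
\begin{align*}
\sum_{y\in A_{t+1}:\ \bar y=u,\ y_{t+1}=+1}Q_-(y|x)&\leq \ee^{\lambda m(x|u)}Z_\lambda(u)^n,\\
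\sum_{y\in A_{t+1}:\ \bar y=u,\ y_{t+1}=-1}Q_+(y|x)&\leq \ee^{-(1-\lambda) m(x|u)}Z_\lambda(u)^n.
\end{align*}
Moreover, in either state of the original process, the probability that an agent begins with $u$ and errs in period $t+1$ is at most $Z_\lambda(u)^d$.
\end{lem}

\begin{proof}
Fix $z$. The events $\Gamma(y;x,z)$ for the two trajectories $y$ in the first sum are disjoint, and on both of them
\[
L_{t+1}+m(x|u)+\sum_k m(z^k|u)\geq0.
\]
By Jensen's inequality $\EE_-(\ee^{\lambda L_{t+1}})\leq1$. By Markov's inequality, the two events therefore have total $\PP_-$-probability at most $\ee^{\lambda m(x|u)}\prod_k\ee^{\lambda m(z^k|u)}$. Substituting in~\eqref{eq:cavity} and summing over $z$ gives the first bound. The second follows in the same way from $\EE_+(\ee^{-(1-\lambda)L_{t+1}})\leq1$. The last claim is the same calculation with $d$ branches and no script.
\end{proof}

\section{Doubly exponential learning}

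For $y\in A_t$ and $x\in A_{t-1}$ define
\[
w(y|x)=-\log Q_{-y_t}(y|x),\qquad v(y|x)=-\log Q_{y_t}(y|x).
\]
We think of $w$ as the cost of the trajectory in the state in which its last action is wrong, and of $v$ as its cost in the other state. Both are nonnegative, and
\begin{equation}\label{eq:wv}
y_t\, m(y|x)=w(y|x)-v(y|x).
\end{equation}
For $x\in A_{t-1}$ let $\sigma(x)=\min_{y\in A_t}w(y|x)$, and put
\[
S_t=\min_{x\in A_{t-1}}\sigma(x),\qquad R_t=\max_{x\in A_{t-1}}\sigma(x),\qquad U_t=\max_{x\in A_{t-1},\,y\in A_t}w(y|x).
\]
Thus $S_t\leq R_t\leq U_t$, and $S_t$ is finite. Our goal is to show that the three are nearly equal.

\subsection{The first two periods}

In the next lemma $r$ measures the strength of a signal. We keep it explicit so that the constants are uniform as the noise of a binary signal tends to zero.

\begin{lem}\label{lem:start}
There are constants $\kappa\leq1/4$ and $K\geq9$, and a number $r\geq1$ that does not depend on $d$, with the following properties.
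\begin{enumerate}
\item For $y_0=\pm1$ we have $4\kappa r\leq y_0\,m(y_0)\leq U_0\leq r$.
\item For all $\theta$, $y_0$ and $t$,
\[
\PP_\theta\big(a_0=y_0\text{ and }|L_s|\leq r(s+1)\text{ for all }s\leq t\big)\geq\ee^{-r(t+1)}.
\]
If signals are bounded then $|L_t|\leq r(t+1)$ almost surely.
\item For large $d$ we have $4dr\leq KS_1$ and $U_1\leq(1+K/d)S_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F_+\neq F_-$, both $L_0>0$ and $L_0<0$ have positive probability. Hence $0<Q_-(+1)<Q_+(+1)<1$, and $y_0m(y_0)>0$. Choose $r\geq\max\{1,U_0\}$ so large that $\PP_\theta(a_0=y_0,\,|L_0|\leq r)\geq\ee^{-r}$ for all $\theta$ and $y_0$. If signals are bounded, also take $r$ to be a bound on $|L_0|$. Then (2) holds by independence, and (1) holds for a small enough $\kappa$. For binary signals take $r=1+\log(1/\delta)$. Here $y_0m(y_0)=\log\frac{1-\delta}\delta$, so $\kappa$ can be chosen to depend only on $\delta_0$.

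We turn to (3). Consider the tilted distribution $Q_+^\lambda Q_-^{1-\lambda}/Z$ on $A_0$, where $Z$ is the normalizing factor. The mean of $m$ under it is negative at $\lambda=0$ and positive at $\lambda=1$. Fix $\lambda\in(0,1)$ at which the mean is zero. By H\"older's inequality $Z<1$, so $\log(1/Z)\geq cr$ for a constant $c$. For binary signals $\lambda=1/2$, the tilted distribution is uniform and $Z=2\sqrt{\delta(1-\delta)}$, so that $c$ and the constants below depend only on $\delta_0$.

Let $M$ be the sum of the period $0$ messages of $n$ neighbors, and let $\tilde\PP$ be its law under the tilted distribution. For each possible value $\mu$ of $M$,
\begin{align*}
\PP_-(M=\mu)&=Z^n\ee^{-\lambda\mu}\,\tilde\PP(M=\mu),\\
\PP_+(M=\mu)&=Z^n\ee^{(1-\lambda)\mu}\,\tilde\PP(M=\mu).
\end{align*}
Under $\tilde\PP$, the variable $M$ is a centered binomial variable multiplied by $m(+1)-m(-1)\in[8\kappa r,2r]$. By Stirling's formula, $\tilde\PP(M=\mu)=O(n^{-1/2})$ for all $\mu$. For large $n$ it is also at least a constant times $n^{-1/2}$ at each possible value with $|\mu|\leq5r$.

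Summing a geometric series gives $\PP_-(M\geq\xi)=O(n^{-1/2}Z^n\ee^{-\lambda\xi})$, uniformly over real $\xi$. Let $x\in A_0$ and $y=(y_0,+1)$. Since $L_1$ is conditionally independent of $M$ and $\EE_-(\ee^{\lambda L_1})\leq1$,
\[
Q_-(y|x)\leq\PP_-\big(M\geq-L_1-m(x)\big)=O(n^{-1/2}Z^n\ee^{r}).
\]
Conversely, $M$ has a possible value $\mu\in(3r,5r]$. If $M=\mu$ and the event in (2) occurs with $t=1$, then the agent plays $y$. So $Q_-(y|x)$ is at least a constant times $n^{-1/2}Z^n\ee^{-7r}$. The case $y_1=-1$ is the same, with $1-\lambda$ in place of $\lambda$. Thus for all $x\in A_0$ and $y\in A_1$,
\[
w(y|x)=n\log(1/Z)+\tfrac12\log n+O(r).
\]
Since $\log(1/Z)\geq cr$, this gives (3) for a suitable $K$.
\end{proof}

\subsection{All histories have nearly the same cost}

Put
\[
\alpha=\frac{9K}{\kappa^2},\qquad\beta=\alpha+\frac{9K}\kappa.
\]
We say that period $t\geq1$ is {\em balanced} if
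\begin{gather}
U_{t-1}+r(t+2)\leq \frac Kd\,S_t,\label{eq:B1}\\
R_t\leq\Big(1+\frac\alpha d\Big)S_t\quad\text{and}\quad U_t\leq\Big(1+\frac\beta d\Big)S_t.\label{eq:B2}
\end{gather}
In a balanced period $U_t$ is finite, so every trajectory has positive probability against every script.

\begin{proposition}\label{prop:balanced}
For large $d$, every period $t\geq1$ is balanced, and $S_{t+1}/S_t=d/2+O(1)$.
\end{proposition}

We need two lemmas. The first says that a message is essentially determined by the last action.

\begin{lem}\label{lem:message}
Let $d$ be large and suppose that periods $1,\ldots,t$ are balanced. Then for all $y\in A_t$ and $x\in A_{t-1}$ we have $v(y|x)\leq KS_t/d$ and
\begin{equation}\label{eq:message}
\Big(1-\frac Kd\Big)S_t\leq y_t\,m(y|x)\leq U_t\leq\Big(1+\frac\beta d\Big)S_t.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $t$. In period $t-1$ we have $v\leq w\leq U_{t-1}$, by the induction hypothesis or by Lemma~\ref{lem:start}(1). Hence, in state $y_t$, the agent begins with $(y_0,\ldots,y_{t-1})$ with probability at least $\ee^{-U_{t-1}}$. She does so and then errs with probability at most $\ee^{-S_t}$. By~\eqref{eq:B1} we have $S_t\geq U_{t-1}+1$, and so
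\[
Q_{y_t}(y|x)\geq\ee^{-U_{t-1}}-\ee^{-S_t}\geq\ee^{-U_{t-1}-1}.
\]
Therefore $v(y|x)\leq U_{t-1}+1\leq KS_t/d$, and~\eqref{eq:message} follows from~\eqref{eq:wv} and~\eqref{eq:B2}.
\end{proof}

The second lemma is the main step. It gives the recurrence for an arbitrary history, and its upper bound contains the contraction.

\begin{lem}\label{lem:step}
Let $d$ be large and suppose that periods $1,\ldots,t$ are balanced. Then for all $x\in A_t$ and $y\in A_{t+1}$,
\[
\frac n2S_t-2KS_t\;\leq\; w(y|x)\;\leq\;\frac n2\big[\kappa\,\sigma(\bar y)+(1-\kappa)U_t\big]+2KS_t.
\]
\end{lem}

\begin{proof}
Since $d$ is large, \eqref{eq:B1} and~\eqref{eq:B2} give $U_s\leq2S_s$ and $r(s+2)\leq S_s$ for $1\leq s\leq t$.

{\em Lower bound.} Each of the $2^{t+1}$ terms of $Z_{1/2}(\bar y)$ is at most $\ee^{-S_t/2}$. By Lemma~\ref{lem:tail} with $\lambda=1/2$, and then by~\eqref{eq:B1},
\[
w(y|x)\geq\frac n2S_t-n(t+1)\log2-\frac{U_t}2\geq\frac n2S_t-KS_t-S_t.
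\]

{\em Upper bound.} We exhibit one large term in~\eqref{eq:cavity}. Let $\tau=y_{t+1}$, and let $\Omega$ be the event that the agent's first action is $y_0$ and that $|L_s|\leq r(s+1)$ for all $s\leq t+1$.

Call $b=\lfloor\kappa n\rfloor$ of her $n$ unscripted neighbors {\em bystanders}, and call the other $n-b$ {\em guides}. To each bystander assign a trajectory $z\in A_t$ with $w(z|\bar y)=\sigma(\bar y)$. To each guide assign a trajectory with
\[
z_s=y_{s+1}\qquad\text{for }0\leq s\leq t-1.
\]
The last actions of the guides will be chosen below.

If the guides are unanimous in a period $s\leq t$, then the sum of all $d$ messages of that period has the sign of their action, and its absolute value exceeds $r(s+2)$. For $s=0$ this follows from Lemma~\ref{lem:start}(1), since
\[
(n-b)\,4\kappa r-(b+1)r\geq(2\kappa n-1)r>2r.
\]
For $s\geq1$ it follows from~\eqref{eq:message}, since $b\leq n/4$ and hence
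\[
(n-b)\Big(1-\frac Kd\Big)S_s-(b+1)\Big(1+\frac\beta d\Big)S_s>S_s\geq r(s+2).
\]
Consequently, on $\Omega$ the agent responds with $y_0,\ldots,y_t$ in periods $0,\ldots,t$.

Now consider
\[
V=\tau\Big(m(x|\bar y)+\sum_{k=1}^nm(z^k|\bar y)\Big).
\]
If all guides end with $-\tau$ then $V<0$, and if all end with $\tau$ then $V>r(t+2)$. Changing the last action of one guide changes $V$ by at most $2U_t$. We can therefore choose the last actions so that
\[
r(t+2)<V\leq r(t+2)+2U_t.
\]
With this choice the agent plays $\tau$ in period $t+1$ on $\Omega$. That is, $\Omega\subseteq\Gamma(y;x,z)$.

For every $k$ we have the identity
\[
-\log Q_{-\tau}(z^k|\bar y)=\tfrac12\big[w(z^k|\bar y)+v(z^k|\bar y)+\tau\, m(z^k|\bar y)\big].
\]
The sums of the three terms in the bracket satisfy
\begin{align*}
\sum_kw(z^k|\bar y)&\leq b\,\sigma(\bar y)+(n-b)U_t\leq n\big[\kappa\,\sigma(\bar y)+(1-\kappa)U_t\big]+U_t,\\
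\sum_kv(z^k|\bar y)&\leq KS_t,\\
\tau\sum_km(z^k|\bar y)&\leq V+U_t\leq r(t+2)+3U_t.
\end{align*}
By Lemma~\ref{lem:start}(2), $\PP_{-\tau}(\Omega)\geq\ee^{-r(t+2)}$. So~\eqref{eq:cavity} yields
\[
w(y|x)\leq\frac n2\big[\kappa\,\sigma(\bar y)+(1-\kappa)U_t\big]+2U_t+\frac K2S_t+\frac32r(t+2).
\]
The last three terms add up to at most $(4+K/2+3/2)S_t\leq2KS_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
Period $1$ is balanced by Lemma~\ref{lem:start}, since $U_0+3r\leq4r$ and $K\leq\alpha\leq\beta$. Suppose that periods $1,\ldots,t$ are balanced. Lemma~\ref{lem:step} gives
\[
S_{t+1}\geq\Big(\frac n2-2K\Big)S_t\geq\frac d3S_t.
\]
Hence $U_t+r(t+3)\leq3S_t\leq9S_{t+1}/d$, which implies~\eqref{eq:B1} for period $t+1$.

By the choice of $\alpha$ and $\beta$,
\[
\kappa\alpha+(1-\kappa)\beta=\beta-9K\qquad\text{and}\qquad(1-\kappa)\beta=\alpha-9K.
\]
Every $y\in A_{t+1}$ has $\sigma(\bar y)\leq R_t$. So Lemma~\ref{lem:step} and~\eqref{eq:B2} give
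\[
U_{t+1}\leq\Big[\frac n2\Big(1+\frac{\beta-9K}d\Big)+2K\Big]S_t.
\]
To bound $R_{t+1}$, fix $y\in A_{t+1}$ with $\sigma(\bar y)=S_t$. Every $x\in A_t$ has $\sigma(x)\leq w(y|x)$, and so the same lemma gives
\[
R_{t+1}\leq\Big[\frac n2\Big(1+\frac{\alpha-9K}d\Big)+2K\Big]S_t.
\]
Uniformly over $\xi\in[0,\beta]$, and for large $d$,
\[
\frac{\frac n2(1+\xi/d)+2K}{\frac n2-2K}=1+\frac{\xi+8K}d+O(d^{-2})\leq1+\frac{\xi+9K}d.
\]
Dividing the bounds on $U_{t+1}$ and $R_{t+1}$ by the lower bound on $S_{t+1}$ thus gives~\eqref{eq:B2} for period $t+1$.

All the conditions imposed on $d$ in this step involve only $K$ and $\kappa$, so the induction covers every $t$. The bounds on $S_{t+1}$ and $U_{t+1}$ also show that $S_{t+1}/S_t=d/2+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $t\geq1$, and fix a state, an agent and one of her neighbors. There are $4^t$ pairs consisting of a trajectory in $A_t$ for the agent that ends in a mistake, and a trajectory in $A_{t-1}$ for the neighbor. By Lemma~\ref{lem:product}(3), and since $v\leq w$ in period $t-1$, each pair has probability between $\ee^{-U_t-U_{t-1}}$ and $\ee^{-S_t}$. Thus
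\[
\ee^{-U_t-U_{t-1}}\leq p_t\leq4^t\ee^{-S_t}.
\]
By~\eqref{eq:B1} and~\eqref{eq:B2},
\begin{equation}\label{eq:pS}
\log(1/p_t)=\big(1+O(1/d)\big)S_t.
\end{equation}
The theorem now follows from Proposition~\ref{prop:balanced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vote}]
By~\eqref{eq:message} and~\eqref{eq:pS}, the message of neighbor $j$ equals $(a^j_t+O(1/d))\log(1/p_t)$. By Lemma~\ref{lem:product}(1), summing over the $d$ neighbors gives the first claim. For bounded signals, $|L^i_{t+1}|\leq r(t+2)\leq KS_t/d\leq\log(1/p_t)$, which gives the second.
\end{proof}

\section{The rate of growth}\label{app:growth}

The lower bound in Lemma~\ref{lem:step} treats the scripted neighbor as misleading in both states. In fact, if she misleads in one state then she helps in the other. To exploit this we track both error exponents.

Let $d$ be large. For $t\geq1$ and $u\in A_{t-1}$ put
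\[
I_\theta(u)=-\log\sum_{z\in A_t:\ z_t\neq\theta}Q_\theta(z|u).
\]
Let $h(\xi,\eta)=2\xi\eta/(\xi+\eta)$ be the harmonic mean, which is increasing in each positive argument, and define
\[
H_t=\min_{u\in A_{t-1}}h\big(I_+(u),I_-(u)\big)-\log4.
\]
We have $S_t-t\log2\leq I_\theta(u)\leq U_t$. Since period $t$ is balanced, it follows that
\begin{equation}\label{eq:HS}
I_\theta(u)=\big(1+O(1/d)\big)S_t\quad\text{and}\quad H_t=\big(1+O(1/d)\big)S_t.
\end{equation}

\begin{lem}\label{lem:harmonic}
There is a constant $C$ such that for large $d$ and all $t\geq1$,
\[
H_{t+1}\geq\Big(\frac n2-\frac Cd\Big)H_t\qquad\text{and}\qquad\log\frac1{p_{t+1}}\geq\frac d2H_t-t.
\]
\end{lem}

\begin{proof}
For $u\in A_{t-1}$ choose $\lambda=I_-(u)/(I_+(u)+I_-(u))$. Then $\lambda=1/2+O(1/d)$ by~\eqref{eq:HS}, and
\[
\lambda I_+(u)=(1-\lambda)I_-(u)=\tfrac12h\big(I_+(u),I_-(u)\big).
\]
Split the sum that defines $Z_\lambda(u)$ according to the last action, and apply H\"older's inequality to each part. This gives
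\[
Z_\lambda(u)\leq\ee^{-\lambda I_+(u)}+\ee^{-(1-\lambda)I_-(u)}\leq\ee^{-H_t/2}.
\]
Summing the last bound of Lemma~\ref{lem:tail} over the $2^t$ values of $u$ proves the second claim.

Now fix $x\in A_t$. By~\eqref{eq:message}, for every $u$ both $\lambda m(x|u)$ and $(1-\lambda)m(x|u)$ equal $x_tS_t/2+O(S_t/d)$. Sum the first two bounds of Lemma~\ref{lem:tail} over $u$, and recall that $t=O(S_t/d)$. For a constant $C'$ we obtain
\[
I_-(x)\geq\xi-\frac{x_tS_t}2,\qquad I_+(x)\geq\xi+\frac{x_tS_t}2,\qquad\text{where }\xi=\frac n2H_t-\frac{C'S_t}d.
\]
For large $d$ we have $\xi\geq dS_t/4$. Since $h(\xi+\eta,\xi-\eta)=\xi-\eta^2/\xi$,
\[
H_{t+1}\geq\xi-\frac{S_t^2}{4\xi}-\log4\geq\frac n2H_t-O(S_t/d).
\]
By~\eqref{eq:HS} this proves the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By~\eqref{eq:pS} and~\eqref{eq:HS}, $H_t=(1+O(1/d))\log(1/p_t)$ for all $t\geq1$. Now iterate the first inequality of Lemma~\ref{lem:harmonic}.
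\end{proof}

\section{Majority dynamics}

In this appendix signals are binary and one-shot, $d$ is large, and $r=1+\log(1/\delta)$. Put
\[
g=\lceil d/2\rceil-1,\qquad\varepsilon_t=r+t+\log d.
\]

Fix the state, and run majority dynamics in the branch of an agent $j$, with her neighbor $i$ replaced by a script. Say that the branch is {\em $t$-gullible} if the following holds for every script that is wrong in periods $t-1,t-3,\ldots$: agent $j$ is wrong in periods $t,t-2,\ldots$. Both lists run down to period $0$ or $1$. This event depends only on the signals and coins in the branch. Let $f_t$ be its probability, and put
\[
\hat H_t=-\log\big(4\min\{f_t,1/d\}\big).
\]

\begin{lem}\label{lem:gullible}
For all $t\geq1$,
\[
\hat H_{t+1}\leq g\hat H_t+\varepsilon_t\qquad\text{and}\qquad\log\frac1{\hat p_{t+1}}\leq(g+1)\hat H_t+2\varepsilon_t.
\]
\end{lem}

\begin{proof}
Suppose that the signal of $j$ and her coins in periods $1,\ldots,t+1$ all point to the wrong state. Suppose also that at least $g$ of her $n$ unscripted neighbors have $t$-gullible branches. We claim that her own branch is $(t+1)$-gullible.

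Take a script for $i$ that is wrong in periods $t,t-2,\ldots$. We show by induction that $j$ is wrong in each period $s\leq t+1$ with the parity of $t+1$. For $s=0$ this holds because her signal is wrong. For $s\geq1$, she was wrong in periods $s-2,s-4,\ldots$. An action in period $s-1$ does not depend on what $j$ does after period $s-2$, so her gullible neighbors are wrong in period $s-1$. So is $i$. Thus at least $g+1\geq d/2$ of her neighbors are wrong, and since her coin is wrong too, she errs in period $s$. This proves the claim.

The same induction applies to an agent with no scripted neighbor and $g+1$ gullible ones. Hence
\begin{align*}
f_{t+1}&\geq\delta\,2^{-(t+1)}\,\PP\big(\Bin(n,f_t)\geq g\big),\\
\hat p_{t+1}&\geq\delta\,2^{-(t+1)}\,\PP\big(\Bin(d,f_t)\geq g+1\big).
\end{align*}
Replace $f_t$ by $\min\{f_t,1/d\}$ and keep only the first term of each binomial tail. The coefficients of these terms are central, so $\binom ng\geq4^g/d$ and $\binom d{g+1}\geq4^{g+1}/(2d+2)$. Also $(1-1/d)^{d-1}\geq1/\ee$. The two tails are therefore at least
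\[
\frac{\ee^{-g\hat H_t}}{\ee\, d}\qquad\text{and}\qquad\frac{\ee^{-(g+1)\hat H_t}}{\ee\,(2d+2)},
\]
respectively. Taking logarithms gives the second inequality, and also the first when $f_{t+1}\leq1/d$. Otherwise $\hat H_{t+1}=\log(d/4)\leq\varepsilon_t$, and the first inequality holds because $\hat H_t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
In period $0$ the agents play their signals in both processes. So $p_0=\hat p_0$, and $p_1\leq\hat p_1$ by the optimality of the Bayesian action.

{\em Even $d$.} Here $g=d/2-1$. In period $1$ a Bayesian agent follows the majority of the $d+1$ signals known to her. Against a wrong script and against a correct script, her probabilities of mistake are, respectively,
\[
\ee^{-\xi}=\PP\big(\Bin(d,\delta)\geq d/2\big),\qquad\ee^{-\eta}=\PP\big(\Bin(d,\delta)\geq d/2+1\big).
\]
Thus $H_1=h(\xi,\eta)-\log4$. Let $\Lambda=\log\frac{1-\delta}\delta$, so that $4\kappa r\leq\Lambda\leq r$. For $k\geq d/2$, the binomial probability of $k+1$ is at most $\ee^{-\Lambda}$ times that of $k$. Hence $\eta\geq\xi+\Lambda$. By~\eqref{eq:HS} and Lemma~\ref{lem:start}(3), $\xi\geq\max\{\Lambda,\log d\}$ for large $d$. Therefore
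\[
h(\xi,\eta)\geq h(\xi,\xi+\Lambda)=\xi+\frac{\xi\Lambda}{2\xi+\Lambda}\geq\xi+\frac\Lambda3\geq\xi+\kappa r.
\]
On the other hand, if $B$ has distribution $\Bin(n,\delta)$ then
\[
f_1=\PP(B>g)+\tfrac12\PP(B=g)\geq\PP(B>g)+\delta\,\PP(B=g)=\ee^{-\xi},
\]
and so $\hat H_1\leq\xi-\log4$. Writing $\Delta_t=H_t-\hat H_t$, we have shown that $\Delta_1\geq\kappa r$.

Since $n/2=g+1/2$, Lemmas~\ref{lem:harmonic} and~\ref{lem:gullible} give
\[
\Delta_{t+1}\geq g\Delta_t+H_t/4-\varepsilon_t.
\]
By~\eqref{eq:HS} and~\eqref{eq:B1}, $H_t\geq dr(t+2)/(2K)\geq4\varepsilon_t$ for large $d$. So $\Delta_{t+1}\geq g\Delta_t$, and in particular $\Delta_t\geq\kappa rt$ for all $t\geq1$. Using the two lemmas once more,
\[
\log\frac1{p_{t+1}}-\log\frac1{\hat p_{t+1}}\geq\frac d2\Delta_t-t-2\varepsilon_t\geq\frac d2\kappa rt-3(r+t+\log d).
\]
For large $d$ the right-hand side is positive for all $r,t\geq1$. This proves (1).

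{\em Odd $d$.} Here $g=n/2$. Let $J=\log(1/p_1)$. By~\eqref{eq:pS} and Lemma~\ref{lem:start}(3), $J\geq\varepsilon_1\geq\log d$ for large $d$. We have
\[
f_1=\PP\big(\Bin(n,\delta)\geq g\big)\geq\PP\big(\Bin(d,\delta)\geq g+1\big)=\hat p_1\geq p_1,
\]
so $\hat H_1\leq J$. Since $\varepsilon_s\leq sJ$, Lemma~\ref{lem:gullible} gives
\[
\hat H_t\leq g^{t-1}\Big(J+\sum_{s\geq1}\varepsilon_sg^{-s}\Big)\leq2g^{t-1}J.
\]
By the second part of that lemma, and since $\hat p_1\geq p_1$, we get $\log(1/\hat p_t)\leq3g^{t-1}J$ for all $t\geq1$.

Let $k=\lceil t/d^2\rceil\geq1$, and let $C$ be the constant of Theorem~\ref{thm:growth}. For large $d$ we have $g-C/d\geq g\,\ee^{-4C/d^2}$ and $g-C/d\geq d/3$. Hence
\[
\log\frac1{p_{t+k}}\geq\frac12\Big(g-\frac Cd\Big)^{t-1+k}J\geq\frac12\,g^{t-1}\Big(\frac{d\,\ee^{-4C}}3\Big)^kJ\geq3g^{t-1}J.
\]
This proves (2).
\end{proof}

\section{Finite networks}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
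Erd\H{o}s and Sachs~\cite{ES} proved that for all $d\geq3$ and $\gamma\geq3$ there is a $d$-regular graph with girth at least $\gamma$ and at most $4\sum_{k=1}^{\gamma-2}(d-1)^k$ vertices. Take $\gamma=2T+2$ and pass to a connected component. Every ball of radius $T$ in this graph is isomorphic to a ball in the $d$-regular tree, and its number of vertices satisfies
\[
(d-1)^T\leq N\leq8(d-1)^{2T}.
\]

What an agent has observed before acting in period $s$ depends only on the private information of agents within distance $s$ of her. So, by induction on $s\leq T$, the decision rules and the probability of mistake in period $s$ are the same as on the tree. By Theorem~\ref{thm:speed}, for large $d$ and all large enough $T$,
\[
\log(1/p_T)\geq(d/3)^{T-1}\log2\geq2(d-1)^{2T/3}\geq N^{1/3}.
\]
Finally, $T\leq\log N/\log(d-1)$, and an agent's probability of mistake never increases with time, since she could always repeat her previous action.
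\end{proof}

\end{document}
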